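\documentclass[11pt,a4paper]{article}
\usepackage[body={154mm,229mm},top=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{Exit Probabilities of Tandem Walks by Reversing the Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the random walk on ${\mathbb Z}_+^d$ that records the lengths of $d$ stable queues in tandem, and let $p_n$ be the probability that the total population reaches $n$ before it reaches $0$. Sezer approximated $p_n$ by a hitting probability $P_y(\tau<\infty)$ of a transient walk $Y$ and found an exact formula for the latter, with $2^d-1$ terms. His proof solves systems of equations, indexed by graphs, for harmonic functions of $Y$. We give a short proof in two steps: 1) read backwards in time, the increments of $Y$ drive the same tandem network with its nodes in the opposite order, which makes $P_y(\tau=\infty)$ the joint distribution function of the partial sums of $d$ independent geometric random variables; 2) summing out these variables, one geometric series at a time, produces the formula. The first step allows equal service rates. It also shows, in every dimension and without large deviations, that the relative error of the approximation decays exponentially. A coupling argument gives Sezer's convergence theorem for general stable Jackson networks.
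\end{abstract}

\section{Introduction}
Customers arrive at rate $\lambda$ to the first of $d$ queues, pass through the queues in order, and are served at rate $\mu_j>\lambda$ at queue $j$. The queue lengths form a constrained random walk $X$ on ${\mathbb Z}_+^d$, the \emph{tandem walk}. If $\tau_n$ is the first time the system holds $n$ customers, then
\[
p_n(x)\doteq P_x(\tau_n<\tau_0)
\]
is the probability that a shared buffer of size $n$ fills during a busy period. Its exponential decay rate and its simulation are studied in, e.g., \cite{GK,DSW}.

Sezer \cite{S15} obtained a much finer approximation. He places the origin at the corner $(n,0,\dots,0)$ and lets $n\to\infty$. This turns $X$ into a walk $Y$ whose first coordinate is unconstrained, and overflow into the event that $Y$ reaches $\{y:y(1)=y(2)+\dots+y(d)\}$ at a finite time $\tau$. The main theorem of \cite{S15}, Proposition 6.5 there, evaluates the probability of this event. Set $\mu_0\doteq\lambda$ and $\rho_i\doteq\lambda/\mu_i$, so that $\rho_0=1$. For $a\subset\{1,\dots,d\}$ let $a[l]$ be the largest element of $a\cup\{0\}$ that is less than $l$. The theorem says that if $\mu_1,\dots,\mu_d$ are distinct and $y(1)\ge y(2)+\dots+y(d)$, then
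\begin{equation}\label{e:main}
P_y(\tau<\infty)=\sum_{\emptyset\ne a\subset\{1,\dots,d\}}(-1)^{|a|-1}
\rho_{\max a}^{\,y(1)-y(2)-\dots-y(d)}
\prod_{l=2}^d\frac{\mu_l-\lambda}{\mu_l-\mu_{a[l]}}\,\rho_{a[l]}^{\,y(l)}.
\end{equation}
Two convergence theorems tie \eqref{e:main} to $p_n$. The first \cite[Proposition 3.1]{S15} fixes the initial point of $Y$ and covers all stable Jackson networks. The second \cite[Proposition 7.1]{S15} fixes the scaled initial point of $X$ and gives an exponentially small relative error for two tandem queues.

The proof of \eqref{e:main} in \cite{S15} builds harmonic functions of $Y$ from solutions of \emph{harmonic systems}, which are equations attached to graphs with labeled edges. It writes down a solution for a family of such graphs and checks it case by case. It then extends the solutions across dimensions, shows that the resulting functions are determined by their boundary values, and matches these values. The case $d=2$ was published in \cite{S18} and the general case in \cite{S25}. The latter, the most recent proof we know of, also uses harmonic systems. In addition it extends the relative error theorem to all $d$, using a supermartingale constructed in $d$ stages.

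Our proof identifies the quantity that \eqref{e:main} computes. Let $G_1,\dots,G_d$ be independent, with $P(G_j=g)=(1-\rho_j)\rho_j^g$ for $g\ge0$. Proposition \ref{p:dual} says that
\begin{equation}\label{e:rep}
P_y(\tau=\infty)=P\Big(G_j+\dots+G_d<y(1)-\sum_{l=2}^jy(l),\quad j=1,\dots,d\Big).
\end{equation}
The $G_j$ enter as the stationary queue lengths of the network in which customers visit the nodes in the order $d,d-1,\dots,1$. When we sum over $G_j$, each exponential term splits in two. The subset $a$ in \eqref{e:main} records which of the two was taken for each $j$. No solution has to be guessed, and no uniqueness argument is needed.

Converting a hitting probability into a stationary probability by reversing time is a classical idea. It goes back to Lindley \cite{Li}, Loynes \cite{Loy} and Siegmund \cite{Si}. Asmussen and Sigman \cite{AS} formulated it for stochastic recursions, and B{\l}aszczyszyn and Sigman \cite{BS} did so in several dimensions. Our Lemma \ref{l:dual} is a duality between maps of the kind studied by Sturm and Swart \cite{SS}. Closest in purpose is Lorek \cite{Lor}, who uses Siegmund duality to obtain explicit multidimensional ruin probabilities. Harrison \cite{H} has a related equivalence for reflected Brownian motion in the quadrant, which Flin and Franceschi \cite{FF} mention as a possible route to absorption probabilities that are sums of exponentials. What we add is the identification of the dual of $Y$, and its consequences; we have not seen \eqref{e:rep} in the literature. None of these works is used in the proofs, which rely only on Jackson's product form and elementary Markov chain theory.

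Sections \ref{s:dual} and \ref{s:formula} contain the whole proof of \eqref{e:main} and can be read directly after Section \ref{s:def}. Sections \ref{s:convY} and \ref{s:convX} prove the two convergence theorems, the second for all $d$. Section \ref{s:ex} gives examples.

\section{Definitions}\label{s:def}
We mostly keep the notation of \cite{S15}. The components of a vector $x$ are $x(1),\dots,x(d)$, and $|x|\doteq\sum_j|x(j)|$. For vectors, $v<u$ means $v(j)<u(j)$ for \emph{every} $j=1,\dots,d$. The unit vectors are $e_1,\dots,e_d$; we set $e_0\doteq0$ and ${\mathbf 1}\doteq(1,\dots,1)$.

A Jackson network is specified by an irreducible nonnegative matrix $(p(i,j))_{0\le i,j\le d}$ with zero diagonal and total sum $1$. Let $I_1,I_2,\dots$ be independent, each equal to $e_j-e_i$ with probability $p(i,j)$. The walk $X$ on ${\mathbb Z}_+^d$ is
\[
X_k\doteq\begin{cases}X_{k-1}+I_k,&\text{if this point lies in }{\mathbb Z}_+^d,\\ X_{k-1},&\text{otherwise.}\end{cases}
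\]
For $j\ge1$ let $\mu_j\doteq\sum_ip(j,i)$, let $\nu$ solve $\nu_j=p(0,j)+\sum_{i\ge1}\nu_ip(i,j)/\mu_i$, and let $\rho_j\doteq\nu_j/\mu_j$. We always assume stability: $\rho_j<1$ for $j=1,\dots,d$. Set
\[
A_n\doteq\{x\in{\mathbb Z}_+^d:|x|\le n\},\qquad \tau_n\doteq\inf\{k\ge0:|X_k|=n\}.
\]

Let $T_n(x)\doteq(n-x(1),x(2),\dots,x(d))$; this map is its own inverse. (The other corners of $A_n$ are covered by relabeling the nodes.) Let $J_k$ be $I_k$ with the sign of its first component changed. The limit walk on $\Omega_Y\doteq{\mathbb Z}\times{\mathbb Z}_+^{d-1}$ is defined by $Y_k\doteq Y_{k-1}+J_k$ if this point lies in $\Omega_Y$, and $Y_k\doteq Y_{k-1}$ otherwise. Thus $T_n(X)$ and $Y$ follow the same rule, except when a service at node $1$ is attempted while that node is empty. Set
\[
B\doteq\Big\{y\in\Omega_Y:y(1)\ge\sum_{l=2}^dy(l)\Big\},\qquad
\tau\doteq\inf\Big\{k\ge0:Y_k(1)=\sum_{l=2}^dY_k(l)\Big\}.
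\]

For the tandem walk the nonzero entries of $p$ are $p(0,1)=\lambda$, $p(j,j+1)=\mu_j$ for $1\le j<d$, and $p(d,0)=\mu_d$. Then $\lambda+\mu_1+\dots+\mu_d=1$ and $\rho_j=\lambda/\mu_j$.

We will use Jackson's theorem \cite{J}: \emph{a stable $X$ is an irreducible chain with stationary distribution}
\begin{equation}\label{e:pi}
\pi(x)\doteq\prod_{j=1}^d(1-\rho_j)\rho_j^{x(j)}.
\end{equation}
Since $X$ can stay at $0$, it is aperiodic. Hence the law of $X_k$ converges to $\pi$, and ${\mathbb E}_x[\tau_0]<\infty$ for every $x$.

Only the tandem case of \eqref{e:pi} is needed for \eqref{e:main}, and it is quickly checked. Start from $\pi$ and consider the mass at $x$ after one step. A departure from node $d$ contributes $\mu_d\pi(x+e_d)=\lambda\pi(x)$. Each node $j$ contributes a further $\mu_j\pi(x)$: by a cancelled service if $x(j)=0$, and by a customer entering $j$ if $x(j)>0$, since then $\mu_{j-1}\pi(x+e_{j-1}-e_j)=\mu_j\pi(x)$. These contributions add up to $\pi(x)$.

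\section{Convergence - fixed initial point for $Y$}\label{s:convY}
In this section $X$ comes from any stable Jackson network. Define
\[
\varphi(t)\doteq\sum_{i=1}^dP_{e_i}(\tau_0\ge t),\qquad
K\doteq\sum_{t\ge1}\varphi(t)=\sum_{i=1}^d{\mathbb E}_{e_i}[\tau_0]\in[1,\infty).
\]
The following lemma uses the standard coupling of two copies of $X$ to empty the network one customer at a time.

\begin{lemma}\label{l:stages}
Let $X_0=x$. There are stopping times $0=\theta_0\le\theta_1\le\dots\le\theta_{|x|}$ such that, for $1\le r\le|x|$ and $t\ge1$, we have $P_x(\theta_r-\theta_{r-1}\ge t)\le\varphi(t)$ and
\begin{equation}\label{e:stage}
|X_k|\le|x|-r+(\theta_r-k),\qquad\theta_{r-1}\le k\le\theta_r.
\end{equation}
In particular ${\mathbb E}_x[\theta_r]\le Kr$, $\tau_0\le\theta_{|x|}$ and ${\mathbb E}_x[\tau_0]\le K|x|$.
\end{lemma}
\begin{proof}
If two copies $X,X'$ use the same increments, then $|X_k-X'_k|$ never increases. Indeed, the increment $e_j-e_i$ changes their difference only if queue $i$ is empty in exactly one copy. In that case the discrepancy at $i$ falls by $1$ and the discrepancy at $j$ rises by at most $1$.

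Suppose $\theta_{r-1}$ is defined and $|X_{\theta_{r-1}}|\le|x|-r+1$. If $X_{\theta_{r-1}}=0$, take $\theta_r=\theta_{r-1}$. Otherwise let $i$ be the first nonempty queue, start a copy $X'$ from $e_i$ at time $\theta_{r-1}$, and let $\theta_r$ be the time it first hits $0$. The tail bound follows from the strong Markov property. For $\theta_{r-1}\le k\le\theta_r$ we have $|X_k-X'_k|\le|x|-r$. Also $|X'_k|\le\theta_r-k$, because $|X'|$ changes by at most $1$ per step. This gives \eqref{e:stage}, and its case $k=\theta_r$ continues the induction.
\end{proof}

\begin{proposition}\label{p:convY}
For every $y\in\Omega_Y$, $\lim_{n\to\infty}p_n(T_n(y))=P_y(\tau<\infty)$.
\end{proposition}
\begin{proof}
Let $x\doteq T_n(y)$ and $m\doteq x(1)=n-y(1)$. The integer $c\doteq|x|-n$ does not depend on $n$ once $m\ge0$. Fix an integer $R>|c|$ and take $n$ so large that $m\ge R$. Queue $1$ cannot be empty before time $m$, so $\tau_0\ge m$ and $Y_k=T_n(X_k)$ for $k\le m$. Therefore
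\[
p_n(x)=P_y(\tau<m)+P_x(m\le\tau_n<\tau_0).
\]
On the last event, either $\theta_R\ge m$, or $\theta_{r-1}\le\tau_n\le\theta_r$ for some $r>R$. In the second case \eqref{e:stage} forces $\theta_r-\theta_{r-1}\ge r-c$. So the last probability is at most $KR/m+\sum_{r>R}\varphi(r-c)$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Analysis of $Y$}\label{s:dual}
From here on $X$ is the tandem walk. Write $\xi_k=0$ if the $k^{th}$ increment is an arrival, and $\xi_k=j$ if it is an attempted service at node $j$. The $\xi_k$ are independent and identically distributed.

\subsection{Partial sums and the reversed network}
Replace $y\in\Omega_Y$ by the vector $u$ with components
\begin{equation}\label{e:u}
u(j)\doteq y(1)-\sum_{l=2}^jy(l),\qquad j=1,\dots,d.
\end{equation}
It lies in ${\mathcal C}\doteq\{u\in{\mathbb Z}^d:u(1)\ge\dots\ge u(d)\}$. Let $U$ be the walk $Y$ in these coordinates, so that $\tau$ is the first time $U_k(d)=0$. An arrival lowers every $u(j)$ by $1$. A service at $j$ raises $u(j)$ alone by $1$, unless $j\ge2$ and $y(j)=u(j-1)-u(j)$ is zero. Thus $U_k=F_{\xi_k}U_{k-1}$, where
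\[
F_0u\doteq u-{\mathbf 1},\qquad F_j\text{ replaces }u(j)\text{ by }\min\{u(j)+1,\,u(j-1)\},\qquad u(0)\doteq\infty.
\]

The \emph{reversed network} has the same arrival rate and the same servers, but its customers enter at node $d$, move from $j$ to $j-1$, and leave from node $1$. Describe its state by the number $v(j)$ of customers at nodes $j,\dots,d$, so that $v\in{\mathcal C}_+\doteq{\mathcal C}\cap{\mathbb Z}_+^d$. An arrival and a service at $j$ act on ${\mathcal C}_+$ by
\[
\hat F_0v\doteq v+{\mathbf 1},\qquad \hat F_j\text{ replaces }v(j)\text{ by }\max\{v(j)-1,\,v(j+1)\},\qquad v(d+1)\doteq0.
\]
This is again a stable tandem network. By \eqref{e:pi} its state converges in law to the vector $V$ given by
\[
V(j)\doteq G_j+\dots+G_d,
\]
where the $G_j$ are the independent geometric variables of the introduction.

\begin{lemma}\label{l:dual}
For $u\in{\mathcal C}$, $v\in{\mathcal C}_+$ and $0\le j\le d$,
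\[
\hat F_jv<u\quad\Longleftrightarrow\quad u(d)>0\ \text{ and }\ v<F_ju.
\]
\end{lemma}
\begin{proof}
Both sides are false if $u(d)\le0$, so assume $u(d)>0$. For $j=0$ both say $v+{\mathbf 1}<u$. For $j\ge1$ each side consists of the conditions
\[
v(j)\le u(j),\qquad v(l)<u(l)\ \text{ for }l\in\{1,\dots,d\}-\{j\},
\]
and one more inequality, which in each case is redundant. On the left it is $v(j+1)<u(j)$. This follows from $v(j+1)<u(j+1)\le u(j)$ if $j<d$, and from $u(d)>0$ if $j=d$. On the right it is $v(j)<u(j-1)$. This follows from $v(j)\le v(j-1)<u(j-1)$ if $j>1$, and is trivial if $j=1$.
\end{proof}

\subsection{The escape probability}
\begin{proposition}\label{p:dual}
For $y\in B$ and $u$ as in \eqref{e:u}, $P_y(\tau=\infty)=P(V<u)$. The service rates need not be distinct.
\end{proposition}
\begin{proof}
Applying Lemma \ref{l:dual} $k$ times gives
\[
\hat F_{\xi_1}\hat F_{\xi_2}\cdots\hat F_{\xi_k}0<u
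\quad\Longleftrightarrow\quad
U_0(d)>0,\ \dots,\ U_{k-1}(d)>0\ \text{ and }\ 0<U_k.
\]
The last condition is equivalent to $U_k(d)>0$. Since $U_0(d)\ge0$ and $U(d)$ changes by at most $1$ per step, the right side is the event $\{\tau>k\}$. Now $(\xi_1,\dots,\xi_k)$ has the same law as $(\xi_k,\dots,\xi_1)$, so
\[
P_y(\tau>k)=P\big(\hat F_{\xi_k}\cdots\hat F_{\xi_1}0<u\big).
\]
The vector $\hat F_{\xi_k}\cdots\hat F_{\xi_1}0$ is the state at time $k$ of the reversed network started empty. Let $k\to\infty$.
\end{proof}

\section{The Formula for Tandem Queues}\label{s:formula}
\begin{proposition}\label{p:main}
If $\mu_1,\dots,\mu_d$ are distinct, then \eqref{e:main} holds for every $y\in B$.
\end{proposition}
\begin{proof}
For $1\le m\le d$ and $t\in{\mathbb Z}_+$ define
\[
f_m(t)\doteq P\Big(G_j+\dots+G_m<t+\sum_{l=j+1}^my(l),\quad j=1,\dots,m\Big).
\]
Then $f_1(t)=1-\rho_1^t$, and Proposition \ref{p:dual} says $P_y(\tau=\infty)=f_d(u(d))$. For $m\ge2$, conditioning on $G_m$ gives
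\begin{equation}\label{e:rec}
f_m(t)=\sum_{g=0}^{t-1}(1-\rho_m)\rho_m^g\,f_{m-1}(t-g+y(m)).
\end{equation}
On an exponential $\rho_i^t$ with $0\le i<m$, this operation is a geometric sum with ratio $\rho_m/\rho_i=\mu_i/\mu_m\ne1$:
\begin{equation}\label{e:split}
\sum_{g=0}^{t-1}(1-\rho_m)\rho_m^g\,\rho_i^{\,t-g+y(m)}=w(i,m)\,(\rho_i^t-\rho_m^t),\qquad
w(i,m)\doteq\frac{\mu_m-\lambda}{\mu_m-\mu_i}\,\rho_i^{\,y(m)}.
\end{equation}
It follows by induction that, with $\max\emptyset\doteq0$,
\[
f_m(t)=\sum_{a\subset\{1,\dots,m\}}(-1)^{|a|}\rho_{\max a}^{\,t}\prod_{l=2}^mw(a[l],l).
\]
Indeed, this holds for $m=1$. For $a\subset\{1,\dots,m-1\}$, \eqref{e:split} with $i=\max a=a[m]$ turns the term of $a$ in $f_{m-1}$ into the terms of $a$ and $a\cup\{m\}$ in $f_m$.

Take $m=d$ and $t=u(d)$. The empty set contributes $1$, since $w(0,l)=1$. Hence $1-f_d(u(d))$ is the right side of \eqref{e:main}.
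\end{proof}

Formula \eqref{e:main} agrees term by term with \cite[Proposition 6.5]{S15}, where the sets are grouped by their largest element:
\[
P_y(\tau<\infty)=\sum_{m=1}^d\Big(\prod_{l=m+1}^d\frac{\mu_l-\lambda}{\mu_l-\mu_m}\Big)h_m^*(y),\qquad
h^*_m(y)=\sum_{\max a=m}c_a^*\,\rho_m^{\,u(d)}\prod_{l=2}^d\alpha_a^*(l)^{y(l)}.
\]
In our notation, the constants defined there are $\alpha_a^*(l)=\rho_{a[l]}$ and
\[
c_a^*=(-1)^{|a|-1}\prod_{l=\min a+1}^{\max a}\frac{\mu_l-\lambda}{\mu_l-\mu_{a[l]}}.
\]
The fractions in \eqref{e:main} with $l\le\min a$ equal $1$, and those with $l>\max a$ form the product in front of $h_m^*$.

\section{Convergence - scaled initial point for $X$}\label{s:convX}
For $n\ge1$ and $x\in A_n$ define
\[
W_n(x)\doteq P_{T_n(x)}(\tau<\infty),\qquad s_j(x)\doteq x(1)+\dots+x(j),\qquad\rho\doteq\max_{1\le j\le d}\rho_j.
\]
Equal service rates are allowed in this section.

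\begin{proposition}\label{p:convX}
For $x\in A_n$ and any $j$ with $s_j(x)\ge1$,
\begin{equation}\label{e:rel}
\frac{|p_n(x)-W_n(x)|}{p_n(x)}\le\frac{K}{\pi(0)}\,(n+1)^d\,\frac{\rho^n}{\rho_j^{\,n-s_j(x)}}.
\end{equation}
In particular, if $\chi\in{\mathbb R}_+^d$, $|\chi|<1$ and $\chi(1)>0$, then the relative error at $x=\lfloor n\chi\rfloor$ decays exponentially in $n$.
\end{proposition}

For $d=2$ the last sentence is \cite[Proposition 7.1]{S15}. More generally, \eqref{e:rel} gives exponential decay whenever $s_j(\chi)>1-\log\rho/\log\rho_j$ for some $j$, which is the region found in \cite{S25}.

The point $T_n(x)$ has coordinates $u(j)=n-s_j(x)$, so Proposition \ref{p:dual} reads
\begin{equation}\label{e:W}
W_n(x)=P\big(V(j)+s_j(x)\ge n\text{ for some }j\big).
\end{equation}
We first bound the absolute error in terms of $q_n\doteq W_n(0)=P(V(1)\ge n)$.

\begin{proposition}\label{p:abs}
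For $x\in A_n$, $\ -q_n\le p_n(x)-W_n(x)\le K|x|\,q_n$.
\end{proposition}
\begin{proof}
Let $z\in A_n$ with $|z|<n$, and start $X$ at $z$ and $Y$ at $T_n(z)$. By the Markov property, $W_n(z)$ is the mean of $P_{Y_1}(\tau<\infty)$. We have $Y_1=T_n(X_1)$ unless $z(1)=0$ and $\xi_1=1$. In that case $X$ does not move, while $U$ moves from its initial point $u$, which has $u(1)=n$, to $u+e_1$. Proposition \ref{p:dual} therefore gives
\[
{\mathbb E}_z[W_n(X_1)]-W_n(z)=\mu_11_{\{z(1)=0\}}\big(P(V<u+e_1)-P(V<u)\big)\in[0,q_n],
\]
because for $z(1)=0$ the two events differ only where $V(1)=n$. Sum these expected increments up to $\sigma\doteq\tau_0\wedge\tau_n$. Since $W_n$ is bounded and ${\mathbb E}_x[\sigma]\le K|x|$ by Lemma \ref{l:stages}, we get
\[
0\le{\mathbb E}_x[W_n(X_\sigma)]-W_n(x)\le K|x|\,q_n.
\]
Finally, ${\mathbb E}_x[W_n(X_\sigma)]=p_n(x)+(1-p_n(x))q_n$, which lies between $p_n(x)$ and $p_n(x)+q_n$.
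\end{proof}

\begin{proof}[Proof of Proposition \ref{p:convX}]
If $V(1)\ge n$, there is a $z\in{\mathbb Z}_+^d$ with $|z|=n$ and $G_l\ge z(l)$ for all $l$. For a given $z$ this has probability $\prod_l\rho_l^{z(l)}\le\rho^n$, and there are at most $(n+1)^{d-1}$ choices of $z$. So $q_n\le(n+1)^{d-1}\rho^n$, and Proposition \ref{p:abs} gives
\[
|p_n(x)-W_n(x)|\le K(n+1)^d\rho^n.
\]
Next consider the event that $G_j=n-s_j(x)$ and all other $G_l$ vanish. It is disjoint from $\{V(1)\ge n\}$ because $s_j(x)\ge1$, and both events are contained in the event in \eqref{e:W}. Hence
\[
p_n(x)\ge W_n(x)-q_n\ge\pi(0)\,\rho_j^{\,n-s_j(x)}.
\]
The last two displays give \eqref{e:rel}. For the final assertion choose $j$ with $\rho_j=\rho$. The last fraction in \eqref{e:rel} is then $\rho^{s_j(x)}\le\rho^{\lfloor n\chi(1)\rfloor}$.
\end{proof}

\section{Examples}\label{s:ex}
\subsection{Two queues}
For $d=2$, $y\in B$ and $t\doteq y(1)-y(2)$, Proposition \ref{p:dual} gives
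\[
P_y(\tau<\infty)=P\big(G_2\ge t\text{ or }G_1+G_2\ge y(1)\big)=\rho_2^t+\sum_{g=0}^{t-1}(1-\rho_2)\rho_2^g\,\rho_1^{\,y(1)-g}.
\]
If $\mu_1\ne\mu_2$, this equals
\[
\rho_2^t+\frac{\mu_2-\lambda}{\mu_2-\mu_1}\,\rho_1^{\,y(2)}(\rho_1^t-\rho_2^t),
\]
the formula of \cite{S18}. If $\mu_1=\mu_2$, the summands are all equal and we get $\rho^t+(1-\rho)\,t\,\rho^{y(1)}$, with no limit to take.

\subsection{Many queues}
For distinct rates there is no need to list the $2^d-1$ terms of \eqref{e:main}. By \eqref{e:rec} and \eqref{e:split}, $f_m(t)=\sum_{i=0}^mb_m(i)\rho_i^t$, where $b_1(0)=1$, $b_1(1)=-1$ and
\[
b_m(i)=w(i,m)\,b_{m-1}(i)\quad(i<m),\qquad b_m(m)=-\sum_{i<m}b_m(i).
\]
Thus $P_y(\tau<\infty)$ can be evaluated with $O(d^2)$ arithmetic operations and exponentiations.

\section{Conclusion}
The exact formula and its error bound both come from the representation \eqref{e:rep}. The tandem structure enters through Lemma \ref{l:dual}, which uses the fact that each service moves a single partial sum and is blocked by a single neighbor. Harmonic systems are defined in \cite{S15} for general routing, and are used there to approximate the Balayage operator of two dimensional walks. We have not addressed that part of the work. It would be interesting to know which other networks have a dual with an explicit stationary distribution.

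\end{document}
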